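\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\SSS{\mathbb S}
\newcommand\U{\mathcal U}
\newcommand\C{\mathcal C}
\newcommand\N{\mathcal N}
\newcommand\V{\mathcal V}
\newcommand\sk{\operatorname{sk}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Int{\operatorname{int}}
\newcommand\CR{\operatorname{ContRad}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{example}{Example}

\title{An exact form of the neighboring mapping points theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Points of a space $X$ are spherical $f$-neighbors if their images lie on the boundary of a ball whose interior misses $f(X)$. Malyutin and Musin bounded from below the number of elements of a cover that some set of spherical $f$-neighbors must meet. We replace this bound with a necessary and sufficient condition, for arbitrary metric targets and, in the stable range of dimensions, for Euclidean targets.

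As consequences we obtain the optimal distance bound for maps of spheres to contractible spaces, the exact minimax distance for maps of Riemannian $n$-manifolds to $\R^m$ with $m\ge2n$, and a criterion for weakly Radon polytopes. We also answer two Hopf type questions of Malyutin and Musin. For maps $\SSS^n\to\R^m$ with $m>n$, the set of distances between neighbors need not contain an interval, but its diameter is bounded away from zero. This set is always infinite if $n$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the exact scope of the neighboring mapping points theorem of Malyutin and Musin \cite{MM23}. That theorem is a substitute for the Borsuk--Ulam theorem when the target has large dimension. A map $f$ may then be injective, so one looks for \emph{spherical $f$-neighbors}: points whose images lie on the boundary of a ball that has no points of the image inside. The closest earlier results are the following.

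\begin{itemize}
\item \emph{Covers.} Let $\C$ be a finite closed cover of a compact space $A\subset Z$, of Eilenberg--Pontryagin rank $r>0$. If a map $f$ of $A$ to a metric space extends over $Z$, then some set of spherical $f$-neighbors meets at least $r+1$ elements of $\C$. This is the main theorem of \cite{MM23} (Theorem~4 in the arXiv numbering).

\item \emph{Large distances.} A map of the unit sphere $\SSS^n$ to a contractible metric space has neighbors at Euclidean distance at least $\sqrt{(n+2)/n}$ \cite{MM23}. The same paper announces the constant $\sqrt{2(n+2)/(n+1)}$ for Euclidean targets and asks whether it holds in general.

\item \emph{Sets of distances.} Malyutin and Shirokov \cite{MS23} showed that the set of distances between neighbors is infinite for maps $\SSS^1\to\R^2$. They also showed that for maps $\SSS^n\to\R^{n+1}$ it can have arbitrarily small measure and can avoid any finite set.
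\end{itemize}

The later paper \cite{SMV26} concerns coincidences $f(p)=f(q)$ in equal dimensions.

The rank of a cover controls only the number of elements that are met. We ask a more general question: given any open family of `small' sets, must some set of neighbors fail to be small? Here is the simplest form of the answer.

\begin{prop}\label{prop}
Let $\U$ be an open cover of a compact metrizable space $X$. The following are equivalent:
\begin{enumerate}
\item every continuous map $f$ of $X$ to a contractible metric space has a set of spherical $f$-neighbors that lies in no element of $\U$;
\item the canonical map of $X$ to the nerve of $\U$ is not null-homotopic.
\end{enumerate}
\end{prop}

The relative version, Theorem~\ref{main}, contains the main theorem of \cite{MM23} and supplies a converse. Theorem~\ref{euclid} is the corresponding criterion for the target $\R^m$. We then apply these criteria to problems (1), (3), (4), and (6) of \cite[Section~4]{MM23}.

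The direct implication in Theorem~\ref{main} develops the nearest-point argument of \cite{MM23} and uses the homotopy classes of covers from \cite{Mus16}. The Euclidean converse uses Stallings' foldings \cite{Stal83} to make certain regions connected, in the spirit of Walsh's construction of monotone maps \cite{Wal75}. The device of spreading tiny discs over large regions appears in \cite[Proposition~2]{MS23}.

\section{Definitions and results}

All maps are continuous, and compact and normal spaces are nonempty and Hausdorff. The sphere $\SSS^n$, $n\ge1$, carries the angular metric. We put
\[
r_j:=\arccos\frac{-1}{j+1},\qquad j\ge0,
\]
so that $r_n$ is the distance between vertices of a regular simplex inscribed in $\SSS^n$. Longer proofs are deferred to Section~\ref{proofs}.

\subsection{Spherical $f$-neighbors and small sets}

\begin{defn}[Spherical $f$-neighbors]
For a map $f$ of a compact space $A$ to a metric space $(M,d)$ and a point $y\in M$, set
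\[
N_f(y):=\{x\in A\mid d(y,f(x))=d(y,f(A))\}.
\]
A \emph{set of spherical $f$-neighbors} is a subset of some $N_f(y)$ with at least two points.\footnote{This is the definition of \cite{MM23}, with the boundary and the interior of a ball understood, as in the proofs there, as the metric sphere and the open ball.}
\end{defn}

\begin{defn}[Small sets and fine maps]
Let $\U$ be an open cover of $A$, possibly infinite. A set is \emph{$\U$-small} if it lies in an element of $\U$. The map $f$ is \emph{$\U$-fine} if every set of spherical $f$-neighbors is $\U$-small, that is, if every $N_f(y)$ is $\U$-small.
\end{defn}

Let $\N(\U)$ be the nerve of $\U$. A map $h\colon A\to\N(\U)$ is \emph{canonical} if its barycentric coordinate $h_U$ vanishes outside $U$ for every $U\in\U$. Any two canonical maps are linearly homotopic, and their class is denoted by $[\U]$. The cover is \emph{null-homotopic} if this class is. Following \cite{MM23}, for $A\subset Z$ we call $(Z,A,[\U])$ an \emph{Eilenberg--Pontryagin triple} if no map in $[\U]$ extends to $Z\to\N(\U)$.

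\subsection{The criterion}

\begin{thm}\label{main}
Let $A$ be a compact subspace of a space $Z$, and let $\U$ be an open cover of $A$.
\begin{enumerate}
\item If $(Z,A,[\U])$ is an Eilenberg--Pontryagin triple, then for every map $F$ of $Z$ to a metric space, some set of spherical $F|_A$-neighbors lies in no element of $\U$.
\item Suppose that the triple is not Eilenberg--Pontryagin, and that either $Z$ is compact, or $Z$ is normal and $\U$ is finite. Then there are an open subset $M$ of a Euclidean space and a map $F\colon Z\to M$ such that $F|_A\colon A\to M$ is $\U$-fine. If $Z$ is compact and metrizable, then $Z$ also has a compatible metric for which the inclusion $A\to Z$ is $\U$-fine.
\end{enumerate}
\end{thm}

Proposition~\ref{prop} is the case where $Z$ is the cone over $X$.

A finite closed cover $\C=\{C_1,\dots,C_k\}$ of $A$ has an open enlargement with the same nerve, and this defines a homotopy class $[\C]$ of maps $A\to\N(\C)$; see \cite{MM23}. For $E\subset A$ put $J(E):=\{i\mid E\cap C_i\ne\emptyset\}$.

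\begin{cor}\label{closed}
Let $Z\supset A$ be normal, and let $K\supset\N(\C)$ be a simplicial complex with vertices $1,\dots,k$. If no map in the class $[\C]$, regarded in $K$, extends to $Z\to K$, then every map $F$ of $Z$ to a metric space has a set $E$ of spherical $F|_A$-neighbors with $J(E)\notin K$. The converse holds if each $C_i$ has a point that lies in no other $C_j$.
\end{cor}

\begin{proof}
For $\sigma\in K$ let $U_\sigma:=A\setminus\bigcup_{i\notin\sigma}C_i$. These sets form an open cover $\U$, and $E$ is $\U$-small if and only if $J(E)\in K$. The nerve $\N(\U)$ is a subcomplex of the nerve $L$ of the cover of $K$ by its closed simplices. Under the last hypothesis, $\N(\U)=L$. The nerve theorem gives a homotopy equivalence $\theta\colon L\to K$ that is linear on the barycentric subdivision and sends the barycenter of $\{\sigma_0,\dots,\sigma_p\}$ to that of $\bigcap\sigma_j$.

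Take a canonical map $h$ for $\U$ with $\operatorname{supp}h_\sigma\subset U_\sigma$. Enlarge each $C_i$ so slightly that it still misses $\operatorname{supp}h_\sigma$ whenever $i\notin\sigma$, and let $h'$ be canonical for the enlarged cover. Then $\theta h(x)$ and $h'(x)$ lie in a common simplex $\sigma$, namely one with $h_\sigma(x)$ maximal. Hence $\theta h$ represents $[\C]$, and Theorem~\ref{main} applies.
\end{proof}

\begin{rmrk}
The Eilenberg--Pontryagin rank of \cite{MM23} is the least $r$ for which $[\C]$ extends in $\N(\C)\cup\sk_r\Delta^{k-1}$. So the main theorem of \cite{MM23} is the direct implication of Corollary~\ref{closed} for the single complex $K=\N(\C)\cup\sk_{r-1}\Delta^{k-1}$.
\end{rmrk}

\subsection{Euclidean targets}

Theorem~\ref{main} lets the target depend on the cover. We now fix the target.

\begin{thm}\label{euclid}
Let $\U$ be an open cover of a compact connected polyhedron $X$ of dimension $n\ge1$, and let $m\ge1$. Consider the following conditions:
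\begin{enumerate}
\item[(a)] there is a $\U$-fine map $X\to\R^m$;
\item[(b)] there is a surjection $X\to[0,1]^m$ with $\U$-small fibers;
\item[(c)] $\U$ has a finite open refinement with contractible nerve;
\item[(d)] $\U$ has a finite null-homotopic open refinement with simply connected nerve.
\end{enumerate}
Then \textup{(a)}$\,\Leftrightarrow\,$\textup{(b)}$\,\Rightarrow\,$\textup{(c)}$\,\Rightarrow\,$\textup{(d)}. If $m\ge n+2$ and $X$ has a PL embedding in $\R^m$, then all four conditions are equivalent. If in addition the elements of $\U$ are connected, they hold if and only if $\U$ is null-homotopic.
\end{thm}

The equivalence therefore holds for all polyhedra when $m\ge2n+1$, and for PL manifolds when $m\ge2n\ge4$.

\begin{example}[The bound $2n+1$ is sharp]
Let $T$ be a fine triangulation of $Y=\sk_n\Delta^{2n+2}$, and let $X$ be the union of $Y$ and the cone over $\sk_{n-1}T$. For each $n$-simplex $s$ of $T$, take a thin open neighborhood in $X$ of the boundary of the cone over $s$. These sets cover $X$ and all contain the apex, so (c) holds. By the van Kampen--Flores theorem \cite{Mat03}, every map $Y\to\R^{2n}$ identifies two points from disjoint faces of $Y$. Such a pair is not small, so (a) fails for $m=2n$.
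\end{example}

\subsection{Corollaries}

For a compact metric space $X$, let $D_f$ be the supremum of the distances between spherical $f$-neighbors, and let $\mu(X,M)$ be the infimum of $D_f$ over all maps $f\colon X\to M$. By (a)$\,\Leftrightarrow\,$(b), for $X$ as in Theorem~\ref{euclid} and every $m$, the number $\mu(X,\R^m)$ is the infimum of the largest fiber diameter over all surjections $X\to[0,1]^m$. This is a coefficient of Kuratowski and Ulam \cite{KU33}.

\begin{cor}\label{sphere}
Every null-homotopic map $f$ of $\SSS^n$ to a metric space has a set of at most $n+2$ spherical $f$-neighbors whose convex hull contains the origin. Two of them are at angular distance at least $r_n$, that is, at Euclidean distance at least $\sqrt{2(n+2)/(n+1)}$. Moreover, $\mu(\SSS^n,\R^m)=r_n$ for $m>n$.
\end{cor}

This answers the question from \cite{MM23} quoted in the introduction. The number $r_n$ is also the first critical scale of the Vietoris--Rips thickenings of $\SSS^n$ \cite{AAF18}.

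Embed a closed Riemannian manifold $X$ in $L^\infty(X)$ by $x\mapsto d(x,\cdot)$. Its \emph{contractibility radius} $\CR X$ is the infimum of those $\rho$ for which $X$ is contractible in its $\rho$-neighborhood. It is at least the filling radius; see \cite{Gro83}.

\begin{cor}\label{riem}
Let $X$ be a closed connected Riemannian $n$-manifold, $n\ge1$. Every null-homotopic map $f$ of $X$ to a metric space satisfies $D_f\ge2\CR X$, and
\[
\mu(X,\R^m)=2\CR X\qquad\text{for all }m\ge2n.
\]
\end{cor}

\subsection{Radon type theorems}

Following \cite{MM23}, a convex polytope $P$ with $\dim P\ge2$ is \emph{weakly Radon} if every map of $\partial P$ to a contractible metric space has a pair of neighbors lying in disjoint faces. Its \emph{weak Radon rank} is the minimum, over such maps, of the number of pairs of disjoint facets $F,F'$ for which some $p\in F$ and $q\in F'$ are neighbors.

Let $\C$ be the cover of $\partial P$ by facets, and let $G_P$ be its intersection graph. We say that a graph $G\supset G_P$ on the same vertices \emph{fills} $P$ if $[\C]$ is null-homotopic in the clique complex of $G$.

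\begin{cor}\label{radon}
\
\begin{enumerate}
\item The weak Radon rank of $P$ is the least number of edges that must be added to $G_P$ to obtain a graph filling $P$.
\item $P$ is weakly Radon if and only if $G_P$ does not fill $P$.
\item A simple $3$-polytope fails to be weakly Radon if and only if it is combinatorially obtained from the tetrahedron by successive truncations of vertices.
\end{enumerate}
\end{cor}

\subsection{Hopf type theorems}

For a map $f$ of $\SSS^n$, let $\Gamma_f\subset(0,\pi]$ be the set of distances between distinct spherical $f$-neighbors. For maps to $\R^n$, the Hopf theorem gives $\Gamma_f=(0,\pi]$. For maps to $\R^m$ with $m>n$, Malyutin and Musin asked whether $\Gamma_f$ must contain an interval and whether its diameter is bounded below. Whether it can be finite is asked in \cite{MS23}.

\begin{thm}\label{hopf}
Let $n\ge1$.
\begin{enumerate}
\item For every $m>n$ and every countable set $\Sigma\subset(0,\pi]$, there is a map $f\colon\SSS^n\to\R^m$ with $\Gamma_f\cap\Sigma=\emptyset$. In particular, $\Gamma_f$ need not contain a nondegenerate interval.
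\item Every null-homotopic map $f$ of $\SSS^n$ to a metric space satisfies
\[
\diam\Gamma_f\ge r_{n-1}-r_n.
\]
\item If $n$ is odd, then $\Gamma_f$ is infinite for every null-homotopic map of $\SSS^n$ to a metric space. If $n$ is even, then some map of $\SSS^n$ to a contractible metric space has $\Gamma_f=\{\pi/2,\pi\}$.
\end{enumerate}
\end{thm}

For $n=1$ the bound in (2) equals $\pi/3$. It is attained by the trefoil curve of \cite[Section~4]{MM23}, for which $\Gamma_f\subset[2\pi/3,\pi]$.

\section{Proofs}\label{proofs}

When the cover is clear from the context, we say `small' for `$\U$-small'.

\begin{lem}\label{open}
Let $f\colon A\to M$ with $A$ compact. For $U\in\U$, the set $O_U:=\{y\mid N_f(y)\subset U\}$ is open. If $N_f(y)$ is small for all $y$ in a compact set $Q\subset M$, then for some $\varepsilon>0$ so are all the sets
\[
N_f^\varepsilon(y):=\{x\mid d(y,f(x))\le d(y,f(A))+\varepsilon\},\qquad y\in Q.
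\]
\end{lem}

\begin{proof}
We may assume that $A\notin\U$. The function $g_U(y):=d(y,f(A\setminus U))-d(y,f(A))$ is continuous, and $O_U=\{g_U>0\}$. The function $\sup_Ug_U$ is lower semicontinuous and positive on $Q$, so it exceeds some $\varepsilon>0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Suppose that $f=F|_A$ is $\U$-fine. Then the sets $O_U$ cover $M$. A locally finite partition of unity subordinate to them defines a map $g\colon M\to\N(\U)$, because $N_f(y)$ is nonempty and lies in every $U$ with $g_U(y)>0$. Since $x\in N_f(f(x))$, the map $gf$ is canonical. It extends to $gF$, a contradiction.

(2) Under either hypothesis there is a finite subcover $\{U_1,\dots,U_k\}$ whose canonical maps are homotopic, within its nerve $L\subset\Delta^{k-1}\subset\R^k$, to a map that extends to $Z\to L$. Take a canonical map $h\colon A\to L$ with $\operatorname{supp}h_i\subset U_i$. Adding finitely many points to these supports, we obtain closed sets $B_i\subset U_i$ with nerve $L$. Choose $\varphi\colon A\to[0,1]^k$ such that $\varphi_i=1$ on $B_i$ and $\varphi_i=0$ outside $U_i$. The set
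\[
M:=\{y\in\R^k\mid N_\varphi(y)\text{ is small}\}
\]
is open by Lemma~\ref{open}. We exhibit two families of points in $M$.

First, let $x\in A$ and $s\ge0$. Since $h_i(x)>0$ implies $\varphi_i(x)=1$, the point of the cube nearest to $y=\varphi(x)+sh(x)$ is $\varphi(x)$. Hence $N_\varphi(y)=\varphi^{-1}(\varphi(x))$, which lies in any $U_i$ with $h_i(x)>0$. So $y\in M$.

Second, let $y=w+k^2t$ with $w\in[0,1]^k$ and $t\in L$. Choose $i$ with $t_i\ge1/k$, and choose $x'$ lying in all $B_j$ with $t_j>0$. Then $\langle t,\varphi(x')\rangle=1$, while $\langle t,\varphi(x)\rangle\le1-1/k$ for $x\notin U_i$. For such $x$,
\[
|y-\varphi(x)|^2-|y-\varphi(x')|^2\ge-k+2k^2\langle t,\varphi(x')-\varphi(x)\rangle\ge k>0.
\]
So $N_\varphi(y)\subset U_i$ and $y\in M$.

It follows that $\varphi\simeq\varphi+k^2h\simeq k^2h$ in $M$ and that $k^2L\subset M$. Thus $\varphi$ is homotopic to an extendable map inside a compact polyhedron contained in $M$. For maps of a closed subset of a normal space to a compact polyhedron, extendability depends only on the homotopy class \cite{Mor75,Star75}. Hence $\varphi$ extends to $F\colon Z\to M$, and $\varphi\colon A\to M$ is $\U$-fine by the definition of $M$.

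Finally, let $Z$ be compact, with a metric $d_0\le1$. Take $\varepsilon$ from Lemma~\ref{open} for $Q=F(Z)$, and give $Z$ the metric $|F(z)-F(z')|+\varepsilon d_0(z,z')$. The points of $A$ nearest to $z$ then lie in the small set $N^\varepsilon_\varphi(F(z))$.
\end{proof}

The \emph{Vietoris complex} $\V(\U)$ has the finite small sets as its simplices. Dowker's theorem \cite{Dow52} says that any choice of elements $U(s)\supset s$, one for each simplex $s$, defines a simplicial homotopy equivalence from the barycentric subdivision of $\V(\U)$ to $\N(\U)$.

\begin{lem}\label{dowker}
Let $T$ be a triangulation of a compact connected polyhedron $X$ whose closed vertex stars are small. Let $\iota\colon X\to\V(\U)$ be the simplicial map that fixes the vertices of $T$.
\begin{enumerate}
\item $\U$ is null-homotopic if and only if $\iota$ is.
\item If every small pair lies in a connected element of $\U$, then $\iota$ is surjective on fundamental groups.
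\end{enumerate}
\end{lem}

\begin{proof}
(1) For $s\in T$, choose $U(s)$ containing the closed star of $s$. Then the composition of $\iota$ with Dowker's map is canonical.

(2) Let $xy$ be an edge of $\V(\U)$, with $x$ and $y$ in a connected $U\in\U$. In the full simplex on $U$, this edge is homotopic to an edge path with arbitrarily short steps. So every loop is homotopic to an edge loop $(p_j)$ in which $p_j$ and $p_{j+1}$ lie in the open star of a vertex $v_j$ of $T$. The triples $\{p_j,p_{j+1},v_j\}$ and $\{v_{j-1},v_j,p_j\}$ are small, and they give a homotopy to the loop $(v_j)$ in $T$.
\end{proof}

\begin{lem}\label{fill}
Let $X$ be as in Theorem~\ref{euclid}, let $Q\subset\R^m$ be compact and convex, and let $f_0\colon X\to Q$. Let $x_1,\dots,x_k\in X$ be distinct. Let $Q$ be the union of compact sets $R_i\ni f_0(x_i)$, each convex or a connected polyhedron. Suppose that
\[
S(z):=f_0^{-1}(z)\cup\{x_i\mid z\in R_i\}
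\]
is small for every $z\in Q$. Then there is a surjection $f\colon X\to Q$ with small fibers. Any such surjection is $\U$-fine as a map to $\R^m$.
\end{lem}

\begin{proof}
The set $\{(z,x)\mid x\in S(z)\}$ is compact. Hence there is $\eta>0$ such that the $\eta$-neighborhood of every $S(z)$ is small. Take disjoint cone neighborhoods $D_i$ of the points $x_i$, of diameter less than $\eta$, and put $f=f_0$ outside them. On the outer half of $D_i$, let $f$ be the radial stretching onto $D_i$ followed by $f_0$. On the inner half, let $f$ depend only on the radial coordinate and trace a Peano curve that starts at $f_0(x_i)$ and fills $R_i$. Then $f$ is onto, and $f^{-1}(z)$ lies in the $\eta$-neighborhood of $S(z)$.

Nearest points in a convex set are unique, so each $N_f(y)$ is a fiber of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Lemma~\ref{fill} gives (b)$\,\Rightarrow\,$(a), and (c)$\,\Rightarrow\,$(d) is clear.

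(a)$\,\Rightarrow\,$(b). Let $f_0$ be $\U$-fine, let $Q\supset f_0(X)$ be a cube, and take $\varepsilon$ from Lemma~\ref{open}. Choose points $x_i$ whose images are $\varepsilon$-dense in $f_0(X)$, and let $R_i$ be the closed Voronoi cells of these images in $Q$. Then $S(z)\subset N^\varepsilon_{f_0}(z)$, and Lemma~\ref{fill} applies.

(b)$\,\Rightarrow\,$(c). Cover the cube by finitely many relatively open convex sets with small preimages. The nerve of this cover is contractible. By surjectivity, the preimages have the same nerve.

(d)$\,\Rightarrow\,$(b). Let $X$ be a subpolyhedron of the interior of a cube $Q\subset\R^m$, where $m\ge n+2\ge3$, and let $f_0$ be the inclusion. We may assume that $\U$ itself is finite and null-homotopic, with simply connected nerve. We construct the sets $R_i$ of Lemma~\ref{fill} in two steps.

\emph{Step 1: a partition with possibly disconnected parts.} Take a triangulation $T_0$ of $X$ that has small stars and has a vertex in every nonempty intersection of elements of $\U$. Let $x_1,\dots,x_k$ be its vertices, and let $K\supset T_0$ be the full subcomplex of $\V(\U)$ on them. The trace of $\U$ on these vertices has nerve $\N(\U)$, so by Dowker's theorem $K\to\V(\U)$ is a homotopy equivalence. Hence $K$ is simply connected, and $\iota\colon X\to K$ is null-homotopic.

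Let $G$ be the $1$-skeleton of $K$, and let $G'\subset\Int Q\setminus X$ be a PL copy of $G$. The map $X\sqcup G'\to K$ given by $\iota$ and by the identification $G'\to G$ is null-homotopic, so it extends over $Q$. Let $\lambda\colon T\to K$ be a simplicial approximation of the extension, where the triangulation $T$ of $Q$ contains subdivisions of $T_0$ and $G'$. Let $R_i$ be the union of the closed barycentric stars of the vertices $v$ with $\lambda(v)=x_i$. Then $x_i\in R_i$.

For every $z$, the points $x_i$ with $z\in R_i$ span a simplex of $K$. If $z\in X$, they are vertices of the simplex of $T_0$ that carries $z$. Thus every $S(z)$ is small.

Call the components of $\Int R_i$ \emph{chambers with label $x_i$}. Two chambers are \emph{adjacent} if their closures share an $(m-1)$-dimensional wall. Adjacent chambers have distinct labels, which form an edge of $G$. So the labels define a map $\Lambda\to G$ of the connected adjacency graph $\Lambda$. The restriction of $\lambda$ to the $1$-skeleton of $T$ factors through $\Lambda$, and $\lambda|_{G'}$ is homotopic in $G$ to a homeomorphism. Therefore $\pi_1(\Lambda)\to\pi_1(G)$ is surjective.

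\emph{Step 2: folding.} Suppose that two distinct chambers $a,a'$ with label $x_j$ are adjacent to a chamber $c$ with label $x_i$. Since $X$ has codimension at least two, a polygonal arc through $c$ that avoids $X$ joins an interior point of a wall between $c$ and $a$ to an interior point of a wall between $c$ and $a'$. Transfer a thin PL tube around this arc from $R_i$ to $R_j$.

The tube misses $X$ and all other $R_l$, and $\{x_i,x_j\}$ is small. So every $S(z)$ remains small, and each $R_l$ still contains $x_l$. Since $m\ge3$, the rest of $c$ is connected. The chambers $a$ and $a'$ merge, and all other chambers and all adjacencies persist. The old map $\Lambda\to G$ factors through the new one, so the new one is again surjective on fundamental groups.

Each such move reduces the number of chambers. We therefore reach a partition for which $\Lambda\to G$ is locally injective. It is then injective on vertices (cf.\ \cite{Stal83}). Indeed, by surjectivity on $\pi_1$, two vertices with the same label are joined by a path whose image is a null-homotopic loop. We may take the path to be reduced. Then its image is reduced, and so the path is trivial. Thus each $R_i$ is the closure of one chamber, and Lemma~\ref{fill} gives (b).

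It remains to treat covers by connected sets. Condition (d) always implies that $\U$ is null-homotopic. Conversely, if $\U$ is null-homotopic, then so is a finite subcover. If its elements are connected, its nerve is simply connected by Lemma~\ref{dowker}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sphere}]
Let $\U$ consist of all open hemispheres. Sending each hemisphere to its pole and extending linearly, we get a map $\N(\U)\to\R^{n+1}\setminus\{0\}$. Its composition with a canonical map takes each $x$ to a vector having positive scalar product with $x$. Hence $\U$ is not null-homotopic.

By Theorem~\ref{main}, some compact set $N_f(y)$ lies in no open hemisphere. By Carath\'eodory's theorem, a convex combination $\sum t_ip_i$ of at most $n+2$ of its points vanishes. If $c$ is the least scalar product of two of these points, then
\[
0\ge\sum t_i^2+c\Bigl(1-\sum t_i^2\Bigr),\qquad \sum t_i^2\ge\frac1{n+2},
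\]
and so $c\le-1/(n+1)$.

For the upper bound, apply Lemma~\ref{fill} to the inclusion of $\SSS^n$ in the unit ball $Q\subset\R^{n+1}\subset\R^m$. Take the vertices $x_i$ of a regular inscribed simplex and their Voronoi cells $R_i$. A point of $\SSS^n\cap R_i$ is within $\pi/2$ of $x_i$, so $\diam S(z)\le r_n$. For any $r>r_n$, the lemma gives a map with $D_f\le r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{riem}]
Let $\U_r$ consist of all open sets of diameter less than $r$. The open balls of radius $r/2$ in $L^\infty(X)$ centered at points of $X$ are convex, and their nerve is $\V(\U_r)$. The nerve theorem therefore identifies $\V(\U_r)$, up to homotopy, with the $r/2$-neighborhood of $X$, and it identifies $\iota$ with the inclusion of $X$; this description is due to Lim, M\'emoli, and Okutan \cite{LMO24}. So $2\CR X$ is the infimum of those $r$ for which $\U_r$ is null-homotopic. If $D_f<r$, then $f$ is $\U_r$-fine, and the lower bound follows from Theorem~\ref{main}.

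Let $r>2\CR X$, and take a finite null-homotopic subcover of $\U_r$. Its elements have diameter at most some $r'<r$. Add finitely many connected elements of $\U_r$, namely neighborhoods of minimizing geodesics, so that every pair at distance at most $r'$ lies in one of them. In the resulting cover every small pair lies in a connected element. By Lemma~\ref{dowker} its nerve is simply connected. For $n\ge2$ and $m\ge2n$, Theorem~\ref{euclid} gives $\mu(X,\R^m)\le r$. For $n=1$ it gives this for $m\ge3$, and $\mu(X,\R^2)=\mu(X,\R^3)$ by Corollary~\ref{sphere}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{radon}]
(1) Apply Corollary~\ref{closed} with $Z=P$ and $K$ the clique complex of $G$. By Theorem~\ref{main}(2), the target in the converse can be taken to be $P$ itself, which is contractible.

(2) If $G_P$ does not fill $P$, then $P$ is weakly Radon by (1). Suppose that $G_P$ fills $P$, and let $K$ be its clique complex. Let $\U$ consist of the open subsets of $\partial P$ that contain no two points lying in disjoint faces. The simplices of $\V(\U)$ are the finite sets of points whose minimal faces pairwise intersect.

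Define a simplicial map $\alpha\colon\V(\U)\to K$ by sending a point to a facet containing it, and define $\beta\colon K\to\V(\U)$ by sending a facet to one of its relative interior points. For every simplex $s$, the set $s\cup\beta\alpha(s)$ is a simplex, so $\beta\alpha\simeq\operatorname{id}$. For a fine triangulation, $\alpha\iota$ represents $[\C]$. Hence $\iota\simeq\beta\alpha\iota$ is null-homotopic. By Proposition~\ref{prop}, $P$ is not weakly Radon.

(3) The nerve of $\C$ is the dual simplicial sphere $S$, and $[\C]$ is the class of a homeomorphism onto $S$. Cut $S$ along all $3$-cycles that do not bound a face, and close up the pieces with triangles. Each piece is either $\partial\Delta^3$ or a flag sphere. The complex $K$ consists of the flag pieces and of solid tetrahedra, glued along triangles in the pattern of a tree. So $K$ is homotopy equivalent to a wedge of $2$-spheres, one for each flag piece, and $S$ has degree $\pm1$ on each of them. Thus $G_P$ fills $P$ if and only if all pieces are $\partial\Delta^3$. This means that $S$ is stacked, which is dual to the stated condition.
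\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf}\textup{(1)}]
It suffices to construct a surjection of $\SSS^n$ onto a cube $Q\subset\R^{n+1}$ whose fibers contain no pair at a distance from $\Sigma=\{\delta_1,\delta_2,\dots\}$. For a map $g\colon\SSS^n\to Q$ put
\[
s_\delta(g):=\min\{|g(p)-g(q)|\mid d(p,q)=\delta\}.
\]

\emph{Claim.} Let $e\colon\SSS^n\to\Int Q$ be a PL embedding with $\varepsilon$-dense image, and let $\delta\in(0,\pi]$. There is $c>0$ such that, for every $\eta>0$, some PL embedding $e'\colon\SSS^n\to\Int Q$ has $\eta$-dense image and satisfies $\|e-e'\|\le4\varepsilon$ and $s_\delta(e')\ge c$.

Take a finite subset of $e(\SSS^n)$ so dense that each of its closed Voronoi cells $W\subset Q$ satisfies $\diam W\le4\varepsilon$ and $\diam e^{-1}(W)<\delta/2$. Let $O_1,\dots,O_l$ be the components of the sets $\Int W\setminus e(\SSS^n)$. Their closures cover $Q$. Let $W_i$ be the cell containing $O_i$. The boundary of $O_i$ contains a flat $n$-dimensional piece of $e(\SSS^n)\cap\Int W_i$. Choose distinct points $p_i$, no two at distance $\delta$, with $e(p_i)$ interior to such a piece.

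None of the sets $e^{-1}(z)\cup\{p_i\mid z\in\overline O_i\}$ contains a pair at distance $\delta$. By compactness, there are $c>0$ and disjoint small discs $D_i$ around the points $p_i$, with $e(D_i)\subset W_i$, that have the following property: $s_\delta(e')\ge c$ for every map $e'$ that equals $e$ outside the discs and takes each $D_i$ into $e(D_i)\cup O_i$.

Now push a small PL bump of $e(D_i)$ into $O_i$. Then apply a PL homeomorphism with compact support in $O_i$ that takes finitely many points of the bump to an $\eta$-dense subset of $O_i$. This is possible because $O_i$ is a connected open set of dimension at least two. The resulting embedding proves the claim.

Starting from any PL embedding, apply the claim to $\delta_1,\delta_2,\dots$ in turn. We get embeddings $e_j$ with $s_{\delta_j}(e_j)\ge c_j$ and with $\varepsilon_j$-dense images, where we choose $\varepsilon_j\le\min\{\varepsilon_{j-1}/2,c_j/32\}$. They converge uniformly to a surjection $f$ with $\|f-e_j\|\le8\varepsilon_j\le c_j/4$. Hence $s_{\delta_j}(f)>0$ for all $j$.
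\end{proof}

The remaining assertions use the following construction. Let $f$ be null-homotopic with $\inf\Gamma_f>0$, and let $0<\eta<\inf\Gamma_f/10$. Let $\U$ consist of the open $\eta$-neighborhoods of the sets $N_f(y)$. Then $f$ is $\U$-fine. Take a triangulation of $\SSS^n$ of mesh less than $\eta$. By Theorem~\ref{main} and Lemma~\ref{dowker}, $\iota$ extends to a map
\begin{equation}\label{H}
H\colon D\to\V(\U)
\end{equation}
of the unit ball $D\subset\R^{n+1}$. We regard $H(z)$ as a probability measure on a fixed finite subset of $\SSS^n$, with weights continuous in $z$. Its support lies within $\eta$ of some $N_f(y)$. For $z\in\SSS^n$ the support lies within $\eta$ of $z$.

\begin{proof}[Proof of Theorem~\ref{hopf}\textup{(2)}]
Suppose that $\diam\Gamma_f<r_{n-1}-r_n$. By Corollary~\ref{sphere}, there is an interval $[a,b]\subset(0,\pi]$ with $b\ge r_n$ and $b-a<r_{n-1}-r_n$ that contains the $2\eta$-neighborhood of $\Gamma_f$ in $[0,\pi]$, for some $\eta$ as above. Call a finite subset of $\SSS^n$ a \emph{configuration} if all distances in it belong to $[a,b]$.

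\emph{Step 1.} We show that if some configuration is linearly dependent, then there is $k\ge2$ with the following property.
\begin{itemize}
\item[$(*)$] Every configuration has at most $k$ points. Those with fewer than $k$ points are linearly independent. The coefficients of a nontrivial linear relation among $k$ points are nonzero and have the same sign.
\end{itemize}

Assume first that $a>\pi/2$. This is automatic for $n\ge2$, where $2r_n-r_{n-1}>\pi/2$. The scalar products in a configuration lie in $[-\beta,-\alpha]$, where $\alpha=-\cos a>0$ and $\beta=-\cos b$. A nontrivial relation cannot have coefficients of both signs, since its two parts would give a vector of negative square. It cannot omit a point, as we see by taking the scalar product with that point.

So a dependent configuration has $k\le n+2$ points and a positive relation. Taking the scalar product of this relation with the sum of the points gives $\alpha\le1/(k-1)\le\beta$, that is, $r_{k-2}\in[a,b]$. The differences $r_{j-1}-r_j$ decrease with $j$, so $[a,b]$ contains at most one of $r_0,\dots,r_n$. Hence $k$ is unique. A configuration of $k+1$ points would then be independent. This would force $k\le n$ and, as the sum of its points is nonzero, $k\alpha<1$. Then $r_{k-1}\in[a,b]$ as well, which is impossible.

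If $n=1$ and $a\le\pi/2$, then $b<\pi$ and $b<2a$. No three points of a configuration lie in a closed semicircle, so $(*)$ holds with $k=3$.

\emph{Step 2.} Consider the map \eqref{H}. The support of $H(z)$ splits into \emph{clusters} of diameter less than $2\eta$ that are more than $8\eta$ apart. Write the weighted sum of the points of the $i$th cluster as $t_ix_i$, with $x_i\in\SSS^n$ and $t_i>0$. The points $x_i$ form a configuration, and $1/2\le\sum t_i\le1$. Each cluster persists for nearby $z$, and its weighted sum varies continuously.

Over $\partial D$ there is only one cluster, and the map
\[
B\colon D\to\R^{n+1},\qquad B(z):=\sum t_ix_i,
\]
has degree one about the origin. So $B$ has a zero, and $(*)$ holds.

If $k=2$, consider the line spanned by $t_1x_1-t_2x_2$, where a missing cluster contributes zero. By $(*)$ this defines a map $D\to\R P^n$. On $\partial D$ it is homotopic to the double covering, which is not null-homotopic. This is a contradiction.

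\emph{Step 3.} Let $k\ge3$. Let $\Omega$ be the space of pairs $(z,J)$, where $J$ is a set of $k-1$ clusters of $H(z)$, topologized so that the projection $\Omega\to\Int D$ is a local homeomorphism. This is an oriented $(n+1)$-manifold. For $\varepsilon>0$, the set
\[
\Omega_\varepsilon:=\{(z,J)\mid t_i\ge\varepsilon\text{ for all }i\in J\}
\]
is compact. Recall that a map $\Omega\to\R^{n+1}$ with compact zero set has a Brouwer degree, and that this degree is invariant under homotopies with compact zero set.

Let $t_0x_0$ be the weighted sum of the cluster outside $J$, or zero if there is none. Put
\[
B_\theta(z,J):=\sum_{i\in J}(t_i-\theta t_0)x_i+(1-\theta)t_0x_0,\qquad0\le\theta\le1.
\]
The map $B_0$ is the lift of $B$. All zeros of $B$ lie in the open set where there are $k$ clusters, and over this set $\Omega$ is a $k$-sheeted covering. Hence $\deg B_0=k$.

By $(*)$ and compactness, the ratio of any two coefficients in a nontrivial relation is at least some fixed $\kappa\in(0,1]$. At a zero of $B_\theta$ we have $t_0>0$, and the coefficients $t_l-\theta t_0$, $l\in J\cup\{0\}$, are all zero or all positive. So $t_i\ge\kappa t_l$ for all $i\in J$ and all $l$, and the zero lies in $\Omega_{\kappa/(2k)}$. Hence $\deg B_1=k$.

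Now deform $B_1$ through the maps
\[
\sum_{i\in J}(t_i-t_0-\tau)x_i,\qquad0\le\tau\le2.
\]
At a zero we have $t_i=t_0+\tau$ for all $i\in J$, so the zero lies in $\Omega_{1/(2k)}$. For $\tau=2$ there are no zeros. Hence $\deg B_1=0$, a contradiction.
\end{proof}

Let $\Gamma\subset(0,\pi]$ be finite and nonempty. A \emph{$\Gamma$-set} is a nonempty subset of $\SSS^n$ in which all nonzero distances belong to $\Gamma$. The $\Gamma$-sets form finitely many orbits of $O(n+1)$. Let $Y_\Gamma$ be the space of probability measures supported on $\Gamma$-sets, with the Wasserstein metric. Let $j\colon\SSS^n\to Y_\Gamma$ take $x$ to the Dirac measure $\delta_x$. The space $Y_\Gamma$ is obtained from $j(\SSS^n)$ by successively attaching a bundle of simplices over each orbit, so it is a compact ANR.

\begin{lem}\label{finite}
If some null-homotopic map $f$ of $\SSS^n$ to a metric space has $\Gamma_f\subset\Gamma$, then $j$ is null-homotopic. If $j$ is null-homotopic, then some map of $\SSS^n$ to a contractible metric space has $\Gamma_f\subset\Gamma$.
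\end{lem}

\begin{proof}
In the first case, the measures $H(z)$ from \eqref{H} lie within $\eta$ of $Y_\Gamma$, and $H|_{\SSS^n}$ is within $\eta$ of $j$. For small $\eta$, a neighborhood retraction onto $Y_\Gamma$ shows that $j$ is null-homotopic.

Conversely, let $\nu\colon D\to Y_\Gamma$ extend $j$, and put $\rho=\frac12\min\Gamma$. For $z\in D$ define
\[
\psi_z(x):=2\pi-\int\max\{0,\rho-d(x,x')\}\,d\nu_z(x'),\qquad x\in\SSS^n.
\]
This function attains its minimum exactly at the heaviest atoms of $\nu_z$. Put $\Phi_z:=\psi_{2z}$ for $|z|\le1/2$. For $z=(1-s/2)p$ with $p\in\SSS^n$ and $0\le s\le1$, put $\Phi_z:=(1-s)d(p,\cdot)+s\psi_p$. The minimum set of every $\Phi_z$ is a $\Gamma$-set.

Each $\Phi_z$ is $1$-Lipschitz and satisfies $\Phi_z(x)+\Phi_z(x')\ge d(x,x')$. Therefore $\|\Phi_z-\Phi_x\|_\infty=\Phi_z(x)$ for $x\in\SSS^n$. Since $\psi_z>2$, we also have $\Phi_z(x)\ge|z-x|$. Give $D$ the compatible metric $\max\{\|\Phi_z-\Phi_{z'}\|_\infty,|z-z'|\}$. The distance from $z$ to $x\in\SSS^n$ is then $\Phi_z(x)$, so the inclusion $\SSS^n\to D$ is the required map.
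\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf}\textup{(3)}]
\emph{Odd $n$.} By Lemma~\ref{finite}, it suffices to find a class in $H^n(Y_\Gamma;\R)$ that is nonzero on $j(\SSS^n)$.

Let $P_p$ be the compact smooth manifold of chains $\sigma_0\subset\dots\subset\sigma_p$ of $\Gamma$-sets. The $P_p$ form a simplicial manifold. Its realization is $Y_\Gamma$, by barycentric subdivision, and its fat realization is homotopy equivalent to $Y_\Gamma$, because the degeneracies are inclusions of unions of components. By Dupont's simplicial de Rham theorem \cite{Dup76}, a family of closed $n$-forms on the manifolds $\Delta^p\times P_p$ that is compatible with the face maps defines a class in $H^n(Y_\Gamma;\R)$. This class is natural under restriction.

Consider the trivial bundle over $P_0$ with fiber $\R^{n+1}$, which has even rank. The points of $\sigma\in P_0$ give local sections with \emph{constant} Gram matrix. So their span carries a metric connection for which they are all parallel. Let $\nabla^\sigma$ be the direct sum of this connection and the projection of the trivial connection to the orthogonal complement.

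On $\Delta^p\times P_p$, with barycentric coordinates $s_i$, put $\nabla:=\sum s_i\nabla^{\sigma_i}$. These metric connections are compatible with the face maps. A point of $\sigma_0$ gives a local unit section that is parallel for every $\nabla^{\sigma_i}$, and hence for $\nabla$. So the curvature of $\nabla$ has a kernel, and its Euler form, a multiple of the Pfaffian, vanishes identically.

The transgression forms of the Euler form from the trivial connection to $\nabla$ are therefore closed and compatible $n$-forms. On $\SSS^n\subset P_0$, the section $x\mapsto x$ is parallel for $\nabla$. By the Gauss--Bonnet--Chern formula \cite{Che45}, the integral of the transgression form over $\SSS^n$ equals, up to sign, the degree of this section, which is one. This gives the required class.

\emph{Even $n$.} Let $\Gamma=\{\pi/2,\pi\}$ and $Y=Y_\Gamma$. We first check that $Y$ is simply connected. Since $n\ge2$, the group $\pi_1(Y)$ is generated by the segments from $\delta_x$ to $\delta_y$, closed up in $j(\SSS^n)$. Ordered orthogonal pairs form a connected space, so they all give the same element $g$. An orthogonal triple gives $g^2=g$, so $g=1$. A triple $x,y,-x$ with $y\perp x$ shows that the antipodal segments are trivial too.

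Fix $x\in\SSS^n$. The equator $E=x^\perp\cap\SSS^n$ bounds four discs in $Y$: the hemispheres $H_\pm$ containing $\pm x$, and the linear cones $C_\pm$ over $j(E)$ with apexes $\delta_{\pm x}$. In $\pi_n(Y)$ we have
\[
[j]=[H_+-C_+]+[C_+-C_-]-[H_--C_-].
\]
The middle term vanishes, because the apex can slide along the segment from $\delta_x$ to $\delta_{-x}$.

The reflection in $x^\perp$ takes $H_+-C_+$ to $H_--C_-$. Since $n$ is even, this reflection is joined to $-\operatorname{id}$ by a path in $O(n+1)$. The action of $-\operatorname{id}$ on $Y$ is linearly homotopic to the identity, because $\sigma\cup(-\sigma)$ is a $\Gamma$-set whenever $\sigma$ is. As $Y$ is simply connected, the first and third terms cancel, and $[j]=0$.

Lemma~\ref{finite} now gives a map with $\Gamma_f\subset\{\pi/2,\pi\}$. By assertion (2), both values occur.
\end{proof}

\section{Concluding remarks}

The following questions are not settled here.

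\begin{enumerate}
\item \textbf{The unstable range.} For manifolds with $n<m<2n$, Theorem~\ref{euclid} in general only reduces the problem to surjections onto a cube. \emph{For which $X$ and $m$ in this range is $\mu(X,\R^m)=2\CR X$?}

\item \textbf{The diameter of $\Gamma_f$.} The bound in Theorem~\ref{hopf}(2) has order $n^{-2}$, and we know that it is sharp only for $n=1$. \emph{What is the best constant for $n\ge2$?}

\item \textbf{Even spheres.} The target in our two-distance example is a ball with a non-Euclidean metric. \emph{Can $\Gamma_f$ be finite for a map of an even-dimensional sphere to a Euclidean space?}
\end{enumerate}

\end{document}
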